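\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand\NN{\mathbb{N}}
\newcommand\TT{\mathbb{T}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\id{\operatorname{id}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[Crossed products without uniqueness theorems]
{Crossed products of $k$-graph $C^*$-algebras by $\ZZ^l$ without uniqueness theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Farthing, Pask and Sims proved that when $\ZZ^l$ acts on a finitely aligned $k$-graph, the crossed product of the $k$-graph algebra is the $C^*$-algebra of a $(k+l)$-graph. We give a short proof of this theorem in its full generality, including the construction of the $(k+l)$-graph. The proof works directly from the universal properties of the two algebras, and needs no gauge actions, uniqueness theorems or strict limits.
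\end{abstract}

\maketitle

\section{Introduction}

The $C^*$-algebras of higher-rank graphs \cite{KP, RSY} are defined by generators and relations, and so an operation on graphs can often be matched with an operation on algebras. A basic instance is due to Farthing, Pask and Sims. From an action $\alpha$ of $\ZZ^l$ on a finitely aligned $k$-graph $\Lambda$ they built a $(k+l)$-graph $\Lambda\times_\alpha\ZZ^l$, and they proved that $C^*(\Lambda\times_\alpha\ZZ^l)$ is canonically isomorphic to the crossed product $C^*(\Lambda)\times_{\tilde\alpha}\ZZ^l$ \cite[Theorem~3.5]{FPS}. Their results on simplicity and $K$-theory rest on this isomorphism.

The proof in \cite{FPS} draws on two substantial theorems. The $(k+l)$-graph is assembled from its skeleton by means of results of Fowler and Sims \cite{FS}. Injectivity of the canonical map is deduced from the gauge-invariant uniqueness theorem for finitely aligned graphs \cite[Theorem~4.2]{RSY}, which depends on a detailed analysis of the core. To apply that theorem one must also put an action of $\TT^{k+l}$ on the crossed product, and know that the vertex projections are nonzero there.

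Other approaches have appeared since. Under additional hypotheses on the graph, one can add one coordinate at a time using Cuntz-Pimsner algebras \cite{KPS, Fle, DEKQ}. The work closest to ours is that of Brownlowe, Deaconu, Kumjian and Pask \cite[Theorem~2.1]{BDKP}, who prove a twisted version of the theorem when $l=1$ and $\Lambda$ is row-finite with no sources. They take the graph from \cite{FPS}, present its algebra by edges and commuting squares, and show that the sum of the new edges converges strictly to a unitary multiplier. Universal properties then give mutually inverse homomorphisms. In a similar spirit, B\'edos, Kaliszewski, Quigg and Spielberg \cite{BKQS} split representations of the Zappa-Sz\'ep product of a category by a group into representations of the two factors. For a nontrivial group their product has nontrivial invertible morphisms, so it is not a higher-rank graph.

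Here we prove the whole theorem, for every $l$ and every finitely aligned $\Lambda$, from the definitions. On the combinatorial side, the single identity~\eqref{eq:extend} gives the factorisation property, the minimal common extensions and the exhaustive sets of $\Lambda\times_\alpha\ZZ^l$. On the analytic side, the point is that each new path $(v,m)$ forms an exhaustive set on its own, whatever sources or infinite receivers $\Lambda$ may have. In any representation it therefore carries one vertex subspace isometrically onto another. The direct sum of these maps over $v$ is a unitary, and it follows that every representation of $C^*(\Lambda\times_\alpha\ZZ^l)$ factors through the crossed product.

The homomorphism we use is that of \cite{FPS}, and the idea of recovering the unitaries from the new paths is the one used in \cite{BDKP}. Our contribution is a shorter route which reaches the general case. Working on Hilbert space replaces the strict limit of \cite{BDKP} by a direct sum. Treating paths of all degrees together removes the need for skeletons, for a presentation by edges, and for induction on $l$. We use no structure theory of $k$-graph algebras; we do not even need to know that the generators are nonzero, or that $C^*(\Lambda)$ embeds in the crossed product.

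\medskip

Section~\ref{sec:prelims} contains the definitions. In Section~\ref{sec:main} we construct the induced action and the $(k+l)$-graph, and then prove the isomorphism as Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelims}

Our definitions agree with those of \cite{FPS, RSY}.

\subsection{Higher-rank graphs}
We give $\NN^k$ the coordinatewise order, and write $p\vee q$ for the least upper bound of $p$ and $q$. A \emph{$k$-graph} is a countable category $\Lambda$ with a functor $d:\Lambda\to\NN^k$ which has the \emph{factorisation property}: for each $\lambda\in\Lambda$ and each $p\le d(\lambda)$ in $\NN^k$, there is exactly one factorisation $\lambda=\mu\xi$ with $d(\mu)=p$. The set $\Lambda^0=d^{-1}(0)$ of \emph{vertices} consists of the identity morphisms. The range and source maps are $r,s:\Lambda\to\Lambda^0$, and $v\Lambda:=r^{-1}(v)$. An \emph{automorphism} of $\Lambda$ is a bijective functor $\Lambda\to\Lambda$ which preserves $d$.

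For $\mu,\nu\in\Lambda$, put
\[
\Lambda^{\min}(\mu,\nu):=\{(\xi,\eta):\mu\xi=\nu\eta\text{ and }d(\mu\xi)=d(\mu)\vee d(\nu)\}.
\]
If all these sets are finite, $\Lambda$ is \emph{finitely aligned}. A set $F\subset v\Lambda$ is \emph{exhaustive} if each $\mu\in v\Lambda$ satisfies $\Lambda^{\min}(\mu,\nu)\ne\emptyset$ for some $\nu\in F$. For example, $\{v\}$ is exhaustive, because $(s(\mu),\mu)\in\Lambda^{\min}(\mu,v)$.

\subsection{The algebra $C^*(\Lambda)$}\label{sec:CK}
Let $\Lambda$ be finitely aligned. Partial isometries $\{t_\lambda:\lambda\in\Lambda\}$ in a $C^*$-algebra form a \emph{Cuntz-Krieger $\Lambda$-family} if
\begin{itemize}
\item[(TCK1)] the $t_v$, $v\in\Lambda^0$, are mutually orthogonal projections;
\item[(TCK2)] $t_\mu t_\nu=t_{\mu\nu}$ when $s(\mu)=r(\nu)$;
\item[(TCK3)] $t_\mu^*t_\nu=\sum_{(\xi,\eta)\in\Lambda^{\min}(\mu,\nu)}t_\xi t_\eta^*$ for all $\mu,\nu\in\Lambda$; and
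\item[(CK)] $\prod_{\lambda\in F}(t_v-t_\lambda t_\lambda^*)=0$ when $F\subset v\Lambda$ is finite and exhaustive.
\end{itemize}
Taking $\mu=\nu$ in (TCK3) gives $t_\mu^*t_\mu=t_{s(\mu)}$. Also, $t_\mu t_\mu^*t_\nu t_\nu^*=\sum t_{\mu\xi}t_{\nu\eta}^*$ is self-adjoint, since $\mu\xi=\nu\eta$ in each term. So the factors in (CK) are commuting projections, and reordering or repeating them does not change the product.

By definition, $C^*(\Lambda)$ is generated by a Cuntz-Krieger $\Lambda$-family $\{s_\lambda\}$ such that every Cuntz-Krieger $\Lambda$-family $\{t_\lambda\}$ determines a homomorphism $\pi_t$ of $C^*(\Lambda)$ with $\pi_t(s_\lambda)=t_\lambda$.

\subsection{Crossed products}
Let $\beta$ be an action of $\ZZ^l$ on a $C^*$-algebra $A$. The crossed product $A\times_\beta\ZZ^l$ comes with a homomorphism $\pi:A\to A\times_\beta\ZZ^l$ and a homomorphism $U$ of $\ZZ^l$ into its group of unitary multipliers. It is characterised by the following properties (see \cite{Rae} or \cite[Chapter~2]{Wil}).
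\begin{itemize}
\item[(X1)] The pair $(\pi,U)$ is \emph{covariant}: $U_m\pi(a)U_m^*=\pi(\beta_m(a))$ for all $a\in A$ and $m\in\ZZ^l$.
\item[(X2)] The elements $\pi(a)U_m$ span a dense subspace of $A\times_\beta\ZZ^l$.
\item[(X3)] If a nondegenerate representation $\sigma$ of $A$ and a unitary representation $V$ of $\ZZ^l$ on the same Hilbert space form a covariant pair, then there is a representation $\sigma\times V$ of $A\times_\beta\ZZ^l$ taking each $\pi(a)U_m$ to $\sigma(a)V_m$.
\end{itemize}

\section{Crossed products by $\ZZ^l$ from universal properties}\label{sec:main}

In this section $\Lambda$ is a finitely aligned $k$-graph and $\alpha$ is an action of $\ZZ^l$ on $\Lambda$ by automorphisms. We begin with the two objects which appear in the statement of the theorem.

\begin{prop}\label{prp:action}
There is a unique action $\tilde\alpha$ of $\ZZ^l$ on $C^*(\Lambda)$ such that $\tilde\alpha_m(s_\lambda)=s_{\alpha_m(\lambda)}$ for all $m$ and $\lambda$.
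\end{prop}

\begin{proof}
Each $\alpha_m$ is a bijection preserving degrees and composition, so it permutes the relations (TCK1)--(CK). The universal property therefore gives an endomorphism $\tilde\alpha_m$ with the stated values. Uniqueness and the identities $\tilde\alpha_0=\id$ and $\tilde\alpha_m\tilde\alpha_n=\tilde\alpha_{m+n}$ follow by evaluating on generators.
\end{proof}

The graph of \cite[Proposition~3.2]{FPS} is the usual semidirect product of a category by a monoid (compare \cite[Section~4]{BKQS}), and we verify its properties directly. For $F\subset\Lambda\times\NN^l$, let $F_1\subset\Lambda$ be the set of first coordinates of elements of $F$.

\begin{prop}\label{prp:graph}
The set $\Lambda\times\NN^l$, with the operations
\begin{gather*}
r(\lambda,m)=(r(\lambda),0),\qquad s(\lambda,m)=(\alpha_{-m}(s(\lambda)),0),\\
d(\lambda,m)=(d(\lambda),m),\qquad (\mu,m)(\nu,n)=(\mu\alpha_m(\nu),m+n),
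\end{gather*}
is a finitely aligned $(k+l)$-graph $\Gamma=\Lambda\times_\alpha\ZZ^l$. Moreover:
\begin{enumerate}
\item with $j=m\vee n$, the map
\[
(\xi,\eta)\mapsto\big((\alpha_{-m}(\xi),j-m),\,(\alpha_{-n}(\eta),j-n)\big)
\]
is a bijection of $\Lambda^{\min}(\mu,\nu)$ onto $\Gamma^{\min}((\mu,m),(\nu,n))$;
\item a set $F\subset(v,0)\Gamma$ is exhaustive if and only if $F_1\subset v\Lambda$ is exhaustive.
\end{enumerate}
\end{prop}

\begin{proof}
We have $s(\mu,m)=r(\nu,n)$ exactly when $s(\mu)=r(\alpha_m(\nu))$. The product then makes sense, and has range $r(\mu,m)$ and source $s(\nu,n)$. The elements $(v,0)$ act as identities, $d$ is additive, and both bracketings of $(\lambda,m)(\mu,n)(\nu,j)$ equal $(\lambda\alpha_m(\mu)\alpha_{m+n}(\nu),m+n+j)$. So $\Gamma$ is a countable category and $d$ is a functor.

Each element with range $s(\mu,m)$ is uniquely of the form $(\alpha_{-m}(\xi),j-m)$ with $\xi\in s(\mu)\Lambda$ and $j\ge m$, and for all such $\xi$ and $j$ we have
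\begin{equation}\label{eq:extend}
(\mu,m)(\alpha_{-m}(\xi),j-m)=(\mu\xi,j).
\end{equation}
Thus, for $(p,m)\le d(\lambda,j)$, factorising $(\lambda,j)$ with first factor of degree $(p,m)$ amounts to writing $\lambda=\mu\xi$ with $d(\mu)=p$. There is exactly one way to do this, so $\Gamma$ is a $(k+l)$-graph.

Two extensions $(\mu\xi,j)$ of $(\mu,m)$ and $(\nu\eta,j')$ of $(\nu,n)$ as in~\eqref{eq:extend} coincide and have degree $(d(\mu)\vee d(\nu),m\vee n)$ exactly when $(\xi,\eta)\in\Lambda^{\min}(\mu,\nu)$ and $j=j'=m\vee n$. This proves~(1). In particular, $\Gamma^{\min}((\mu,m),(\nu,n))$ is finite, and is nonempty exactly when $\Lambda^{\min}(\mu,\nu)$ is. Since $(v,0)\Gamma=v\Lambda\times\NN^l$, (2) follows.
\end{proof}

\begin{example}
If $\Lambda$ consists of a single vertex and no other paths, then $\Gamma$ is the monoid $\NN^l$. A nondegenerate Cuntz-Krieger $\Gamma$-family on a Hilbert space is a semigroup of isometries. Relation (CK) for the singletons $\{m\}$ makes these isometries unitary, so the family extends to a representation of $\ZZ^l$. Our proof of injectivity below is this argument, with one Hilbert space for each vertex.
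\end{example}

\begin{theorem}[Farthing, Pask and Sims]\label{thm:main}
Suppose that $\ZZ^l$ acts by automorphisms $\alpha_m$ on a finitely aligned $k$-graph $\Lambda$, and let $(\pi,U)$ be the canonical covariant pair of $C^*(\Lambda)\times_{\tilde\alpha}\ZZ^l$. Then the formula
\[
\phi(s_{(\lambda,m)})=\pi(s_\lambda)U_m\qquad(\lambda\in\Lambda,\ m\in\NN^l)
\]
determines a unique isomorphism $\phi$ of $C^*(\Lambda\times_\alpha\ZZ^l)$ onto $C^*(\Lambda)\times_{\tilde\alpha}\ZZ^l$.
\end{theorem}

\begin{proof}
Write $\Gamma=\Lambda\times_\alpha\ZZ^l$. Uniqueness holds because the $s_{(\lambda,m)}$ generate $C^*(\Gamma)$.

\smallskip
\emph{Existence.} Put $S_{(\lambda,m)}:=\pi(s_\lambda)U_m$. These are partial isometries satisfying (TCK1), and (TCK2) holds because $U_m\pi(s_\nu)=\pi(s_{\alpha_m(\nu)})U_m$. Covariance also gives $S_{(\alpha_{-m}(\xi),j-m)}=U_m^*\pi(s_\xi)U_j$. So by Proposition~\ref{prp:graph}(1), the right-hand side of (TCK3) for the pair $(\mu,m),(\nu,n)$ is
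\[
\sum_{(\xi,\eta)\in\Lambda^{\min}(\mu,\nu)}U_m^*\pi(s_\xi s_\eta^*)U_n
=U_m^*\pi(s_\mu^*s_\nu)U_n=S_{(\mu,m)}^*S_{(\nu,n)}.
\]
Finally, $S_{(\lambda,m)}S_{(\lambda,m)}^*=\pi(s_\lambda s_\lambda^*)$. So for a finite exhaustive $F\subset(v,0)\Gamma$, the product in (CK) is $\pi\big(\prod_{\lambda\in F_1}(s_v-s_\lambda s_\lambda^*)\big)$, which is zero by Proposition~\ref{prp:graph}(2). Thus $S$ is a Cuntz-Krieger $\Gamma$-family, and we take $\phi=\pi_S$.

\smallskip
\emph{Surjectivity.} The range of $\phi$ is a $C^*$-subalgebra. It contains $\pi(C^*(\Lambda))$, and it contains
\[
S_{(v,m)}S_{(\alpha_{n-m}(v),n)}^*=\pi(s_v)U_{m-n}\qquad(v\in\Lambda^0,\ m,n\in\NN^l).
\]
Every word $a$ in the $s_\lambda$ and their adjoints satisfies $a=as_v$ for some vertex $v$, so the range contains $\pi(a)U_{m-n}$. By (X2), $\phi$ is onto.

\smallskip
\emph{Injectivity.} Let $\rho$ be a faithful nondegenerate representation of $C^*(\Gamma)$ on a Hilbert space $H$. It is enough to show that $\rho$ factors through $\phi$. Put $T_{(\lambda,m)}:=\rho(s_{(\lambda,m)})$ and $t_\lambda:=T_{(\lambda,0)}$. By Proposition~\ref{prp:graph}, with all second coordinates equal to $0$, the Cuntz-Krieger relations for $t$ are among those for $T$. So we have a representation $\pi_t$ of $C^*(\Lambda)$ on $H$. The subspaces $H_v:=t_vH$ are mutually orthogonal, and each of the operators $T_{(\lambda,m)}$ and $T_{(\lambda,m)}^*$ has its range in one of them. Since $\rho$ is nondegenerate, $H=\bigoplus_vH_v$, and so $\pi_t$ is nondegenerate too.

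Fix $m\in\NN^l$. By Proposition~\ref{prp:graph}(2), each singleton $\{(v,m)\}$ is exhaustive. Hence
\[
T_{(v,m)}T_{(v,m)}^*=t_v\qquad\text{and}\qquad T_{(v,m)}^*T_{(v,m)}=t_{\alpha_{-m}(v)},
\]
by (CK) and (TCK3) respectively. That is, $T_{(v,m)}$ restricts to a unitary from $H_{\alpha_{-m}(v)}$ onto $H_v$, and vanishes on the other summands. As $\alpha_{-m}$ permutes $\Lambda^0$, the direct sum of these unitaries is a unitary $V_m$ on $H$, and $t_vV_m=T_{(v,m)}=V_mt_{\alpha_{-m}(v)}$ for every $v$. Now (TCK2) gives
\begin{gather}
t_vV_mV_n=T_{(v,m)}T_{(\alpha_{-m}(v),n)}=T_{(v,m+n)}=t_vV_{m+n},\label{eq:group}\\
t_\lambda V_m=t_\lambda T_{(s(\lambda),m)}=T_{(\lambda,m)}
=T_{(r(\lambda),m)}t_{\alpha_{-m}(\lambda)}=V_mt_{\alpha_{-m}(\lambda)}\label{eq:cov}
\end{gather}
for all $v\in\Lambda^0$, $\lambda\in\Lambda$ and $m,n\in\NN^l$.

By~\eqref{eq:group} we have $V_mV_n=V_{m+n}$, so $V_{m-n}:=V_mV_n^*$ extends $V$ to a unitary representation of $\ZZ^l$. The set of $m$ for which $V_m\pi_t(\cdot)V_m^*=\pi_t\circ\tilde\alpha_m$ is a subgroup of $\ZZ^l$, and by~\eqref{eq:cov} it contains $\NN^l$. So $(\pi_t,V)$ is covariant. By (X3) and~\eqref{eq:cov},
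\[
(\pi_t\times V)\big(\phi(s_{(\lambda,m)})\big)=t_\lambda V_m=T_{(\lambda,m)}=\rho(s_{(\lambda,m)}).
\]
Thus $(\pi_t\times V)\circ\phi=\rho$, and $\phi$ is injective.
\end{proof}

\begin{rmk}
Since no uniqueness theorem is involved, the same proof applies to the relative Cuntz-Krieger algebras of \cite{Sims}. Let $\mathcal E$ be an $\alpha$-invariant collection of finite exhaustive sets in $\Lambda$, and define $C^*(\Lambda;\mathcal E)$ by imposing (CK) only for members of $\mathcal E$. We may assume that $\mathcal E$ contains every $\{v\}$, since (CK) is vacuous for these sets. Let $\mathcal F$ consist of the finite sets $F\subset\Gamma$ with $F_1\in\mathcal E$. The existence step verifies (CK) for each $F\in\mathcal F$. The injectivity step uses (CK) only for the sets $E\times\{0\}$ with $E\in\mathcal E$ and for the singletons $\{(v,m)\}$, all of which belong to $\mathcal F$. Hence $C^*(\Gamma;\mathcal F)\cong C^*(\Lambda;\mathcal E)\times_{\tilde\alpha}\ZZ^l$.
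\end{rmk}

\end{document}
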